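\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gl}[1]{$(\mathrm{G}_{#1})$}
\newcommand{\Lo}[1]{$(\mathrm{Loc}_{#1})$}
\newcommand{\Ha}[1]{$(\mathrm{H}_{#1})$}
\newcommand{\Lg}{$(\mathrm{Log})$}
\numberwithin{equation}{section}
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}
\newtheorem{cor}[prp]{Corollary}
\newtheorem{lem}[prp]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Self-Improving Uncertainty Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A function on $\R^n$ can be confined to a small region only if its Fourier transform spreads over a large one. Several classical inequalities measure this effect in terms of $T=|x|$ and $L=(-\Delta)^{1/2}$ (see \cite{FS}), and they can be written for any two positive self-adjoint operators $L,T$ on a Hilbert space $H$. Denote by $E_\lambda$, $F_\lambda$ the spectral projections of $L$, $T$ for the interval $\left[0,\lambda\right[$. We shall deal with the global (Heisenberg-Pauli-Weyl) inequality, the local inequality, Beckner's logarithmic inequality \cite{Be} and the Hardy (or Pitt) inequality:
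\begin{gather}
\|f\|\le C\|T^\alpha f\|^{\frac{\beta}{\alpha+\beta}}\|L^\beta f\|^{\frac{\alpha}{\alpha+\beta}},\tag{$\mathrm{G}_{\alpha,\beta}$}\\
\|E_\lambda f\|\le C\lambda^\gamma\|T^\gamma f\|\qquad\text{for all $\lambda>0$},\tag{$\mathrm{Loc}_\gamma$}\\
\langle f,(\log L)f\rangle+\langle f,(\log T)f\rangle\ge-\kappa\|f\|^2,\tag{$\mathrm{Log}$}\\
\|L^{-\gamma}f\|\le C\|T^\gamma f\|.\tag{$\mathrm{H}_\gamma$}
\end{gather}
The last one implies all the others, and the first one is the weakest.

Extending the results of \cite{CRS,Ri} on polynomial growth, Martini \cite{Ma} found a general sufficient condition for the local inequality. Let $(H,V)$ be a reflexive regular Banach couple with regularized conjugate-dual $(H,V^\circ)$; the model is $H=L^2$, $V=L^1$. Let $A=\left]t_0,t_1\right[\subseteq\left]0,+\infty\right[$ and $\eta,\delta,\gamma,K,M>0$, and let $\Phi$ be a finite nonnegative measurable function with
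\begin{align}
\|F_r\|_{V^\circ\to V}&\le\Phi(r)&&\text{for $0\le r<\eta t_1^\delta$},\label{eq:m1}\\
\|E_{1/t}\|_{V\to V^\circ}\,\Phi(\eta t^\delta)&\le K^2&&\text{for $t\in A$},\label{eq:m2}\\
\int_0^rs^{-2\gamma}\Phi(s)\,\frac{ds}{s}&\le Mr^{-2\gamma}\Phi(r)&&\text{for $\eta t_0^\delta<r<\eta t_1^\delta$}.\label{eq:m3}
\end{align}
His main theorem \cite[Theorem~2.2]{Ma} states that
\begin{equation}\label{eq:martini}
\sup_{t\in A}t^{\gamma\delta}\|E_{1/t}f\|\le C\|T^\gamma f\|.
\end{equation}
For $A=\left]0,+\infty\right[$ this is \Lo{\gamma} for the pair $(L^\delta,T)$, and he deduces the global inequalities from it \cite[Theorem~2.3]{Ma}.

Other work has concerned more specific settings. Global inequalities hold on unimodular Lie groups and finitely generated groups of arbitrary growth \cite{OST}; general weights and $L^p$ norms are treated by isoperimetric methods in \cite{DT,MM}. Hardy and logarithmic inequalities are proved on stratified groups in \cite{CCR}, and Hardy inequalities with distance weights are derived from estimates of Green functions or heat kernels in \cite{CGL,HKP}. For the Laplacian minus the bottom $b$ of its spectrum, Hardy and Pitt inequalities are known on hyperbolic, Damek-Ricci and symmetric spaces \cite{BGG,FP,RR}.

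One may first ask what the hypotheses \eqref{eq:m1}--\eqref{eq:m3} really imply. We show that the supremum in \eqref{eq:martini} can be replaced by the norm of $L^2(A,dt/t)$. For $A=\left]0,+\infty\right[$ we obtain the Hardy inequality \Ha{\sigma} for all
\[\sigma<\gamma+\frac1{2M},\]
and this range is optimal for all $\gamma$ and $M$ (Theorem~\ref{thm:growth}). Moreover, $V$ and $\Phi$ can be dispensed with. For any pair $(L,T)$, the range of validity of the local and Hardy inequalities is determined, up to its endpoint, by the rate of decay at $0$ of
\[\Omega(s)=\sup\{\|E_\lambda F_r\|\,:\,\lambda,r>0,\ \lambda r\le s\}.\]

A deeper question is whether one can go back from the global inequality to the stronger ones. For arbitrary operators one cannot. Our main result, Theorem~\ref{thm:main}, shows that one can as soon as there are cut-off operators satisfying a Leibniz estimate. Then \emph{a single global inequality implies the local, logarithmic and Hardy inequalities}, for some $\gamma>0$, and a Hardy inequality improves to one with a larger exponent. Cut-offs exist on all complete manifolds, graphs of bounded degree and connected Lie groups. In these settings the growth hypotheses are thus replaced by a necessary and sufficient condition. On a manifold, the condition is that the first Dirichlet eigenvalue of $B(x_0,r)$ is at least $c/r^2$ for all $r$; neither doubling nor heat kernel bounds are needed. Open-endedness is known for other kinds of Hardy inequalities, in Euclidean and doubling spaces \cite{KZ,EK}, but we know of no earlier result which starts from the global inequality.

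After proving the abstract theorems, we apply them to manifolds, graphs and Lie groups. We find the exact range of the Hardy inequality on every infinite Cayley graph and every noncompact connected unimodular Lie group, which strengthens the $L^2$ results of \cite{OST,DT} for these groups. Finally, for a sublaplacian $\cL$ on an \emph{arbitrary} noncompact connected Lie group, we prove all four inequalities for $L=(\cL-b)^{1/2}$ and the distance $\rho$ itself, where \cite{Ma} has the weights $\rho(1+\rho)^{1/2}$ or $e^{c\rho}-1$. We also determine exactly when $\cL\ge b+c\rho^{-2}$. We do not look for sharp constants.

\section{Uncertainty inequalities}

\subsection{Preliminaries}

Let $E,F$ be the spectral measures of $L,T$, and put $\mu_f=\|E(\cdot)f\|^2$, $\nu_f=\|F(\cdot)f\|^2$. We read $\|\phi(T)f\|^2$ as $\int\phi^2\,d\nu_f\in[0,+\infty]$, with $0^{-\gamma}=+\infty$, and likewise for $L$. The inequalities \Lo{\gamma}, \Ha{\gamma} are required for all $f\in H$, and \Gl{\alpha,\beta} for all $f\in D(T^\alpha)\cap D(L^\beta)$. The left-hand side of \Lg{} means $\int\log\,d\mu_f+\int\log\,d\nu_f$, and the inequality is required whenever the positive parts of both integrals are finite.

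The function $\Omega$ is nondecreasing, at most $1$, and unchanged if $L,T$ are exchanged. We define the \emph{critical exponent}
\[\gamma_*=\liminf_{s\to0^+}\frac{\log\Omega(s)}{\log s}\in[0,+\infty].\]
The elementary implications are collected in the next lemma. The passage from Hardy to global inequalities through \Lg{} is due, in $\R^n$, to Beckner \cite{Be}.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(a)] \Ha{\gamma} implies \Lo{\gamma}, which implies $\Omega(s)\le Cs^\gamma$. If $\Omega(0^+)=0$, then $L,T$ are injective.
\item[(b)] \Ha{\gamma} is equivalent to $\|T^{-\gamma}f\|\le C\|L^\gamma f\|$ for all $f$.
\item[(c)] \Ha{\gamma} implies \Lg, which implies \Gl{\alpha,\beta} for all $\alpha,\beta>0$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Use $\|E_\lambda f\|\le\lambda^\gamma\|L^{-\gamma}f\|$ and $\|T^\gamma F_r\|\le r^\gamma$. If $\Omega(0^+)=0$, then $E(\{0\})F_r=0$ for all $r$, so $E(\{0\})=0$; similarly $F(\{0\})=0$.

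(b) By (a), either inequality forces $L,T$ to be injective. The spaces $H_T=\bigcup_nF([1/n,n])H$ and $H_L=\bigcup_nE([1/n,n])H$ are then cores for all real powers of $T$ and $L$ respectively. Hence either inequality is equivalent to
\begin{equation}\label{eq:bilinear}
|\langle L^{-\gamma}g,T^{-\gamma}f\rangle|\le C\|g\|\|f\|\qquad\text{for all $g\in H_L$, $f\in H_T$.}
\end{equation}

(c) For $N>1$ let
\[\ell_N(x)=\log\frac{Nx+1}{N+x}=\log N-\int_{1/N}^N\frac{dt}{x+t}.\]
Then $\ell_N(1/x)=-\ell_N(x)$, and $0\le\ell_N(x)\uparrow\log x$ as $N\uparrow\infty$ for $x\ge1$. Now \Ha{\gamma} says that $L^{-2\gamma}\le C^2T^{2\gamma}$ as forms. Taking resolvents reverses this order, so
\[\int\ell_N(\lambda^{2\gamma})\,d\mu_f(\lambda)+\int\ell_N(C^2r^{2\gamma})\,d\nu_f(r)\ge0.\]
Monotone convergence for the positive and negative parts gives \Lg{} with $\kappa=\gamma^{-1}\log C$. For $\|f\|=1$, Jensen's inequality turns \Lg{} into $\alpha^{-1}\log\|T^\alpha f\|+\beta^{-1}\log\|L^\beta f\|\ge-\kappa$, which is \Gl{\alpha,\beta}.
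\end{proof}

About Banach couples we need only the estimate
\begin{equation}\label{eq:couple}
\|E_\lambda F_r\|^2\le\|E_\lambda\|_{V\to H}^2\|F_r\|_{H\to V}^2=\|E_\lambda\|_{V\to V^\circ}\|F_r\|_{V^\circ\to V},
\end{equation}
where the equality is \cite[Lemma~2.1]{Ma} for $(H,V)$ and $(H,V^\circ)$.

\subsection{The main theorems}

We begin with a criterion valid for all $L,T$. Part (a) is the familiar argument for two subspaces at a positive angle (cf.\ \cite{HJ}), and part (b) is a form of Schur's test.

\begin{thm}\label{thm:criterion}
\begin{itemize}
\item[(a)] If $\Omega(s)<1$ for some $s>0$, then \Gl{\alpha,\beta} holds for all $\alpha,\beta>0$.
\item[(b)] \Ha{\gamma} holds with $C=2\gamma\int_0^\infty s^{-\gamma}\Omega(s)\,\frac{ds}{s}$, if this is finite.
\end{itemize}
In particular, \Ha{\gamma} and \Lo{\gamma} hold for $0<\gamma<\gamma_*$ and fail for $\gamma>\gamma_*$.
\end{thm}
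\begin{proof}
(a) Write $f=E_\lambda F_rf+E_\lambda(1-F_r)f+(1-E_\lambda)f$ with $\lambda=s/r$. Then
\[(1-\Omega(s))\|f\|\le r^{-\alpha}\|T^\alpha f\|+(r/s)^\beta\|L^\beta f\|,\]
and we take the infimum over $r$.

(b) Here $\Omega(0^+)=0$, so $L,T$ are injective. For $f\in H_T$, $g\in H_L$ put $f_r=(T/r)^\gamma F_rf$ and $g_\lambda=(L/\lambda)^\gamma E_\lambda g$. The spectral theorem gives
\[T^{-\gamma}f=2\gamma\int_0^\infty r^{-\gamma}f_r\,\frac{dr}{r},\qquad\int_0^\infty\|f_r\|^2\,\frac{dr}{r}=\frac{\|f\|^2}{2\gamma},\]
and similarly for $g$. Therefore
\[|\langle L^{-\gamma}g,T^{-\gamma}f\rangle|\le4\gamma^2\iint(\lambda r)^{-\gamma}\Omega(\lambda r)\|g_\lambda\|\|f_r\|\,\frac{d\lambda}{\lambda}\frac{dr}{r}.\]
Substituting $s=\lambda r$ and applying the Cauchy-Schwarz inequality in $r$, we get \eqref{eq:bilinear}. The last assertion follows from (b) and Lemma~\ref{lem:basic}(a).
\end{proof}

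The next theorem has the same hypotheses as \cite[Theorem~2.2]{Ma}. The estimate \eqref{eq:martini} is the bound for the first term of \eqref{eq:square} when $\sigma=\gamma$.

\begin{thm}\label{thm:growth}
Assume \eqref{eq:m1}--\eqref{eq:m3}, and put $R_0=\eta t_0^\delta$, $T_0=\max\{T,R_0\}$. If $\gamma\le\sigma<\gamma+1/(2M)$, then, for all $f\in H$,
\begin{equation}\label{eq:square}
\sup_{t\in A}t^{2\sigma\delta}\|E_{1/t}f\|^2+\int_At^{2\sigma\delta}\|E_{1/t}f\|^2\,\frac{dt}{t}\le C\|T^\gamma T_0^{\sigma-\gamma}f\|^2,
\end{equation}
with $C=C(K,M,\eta,\delta,\gamma,\sigma)$. If $A=\left]0,+\infty\right[$, then the pair $(L^\delta,T)$ satisfies \Lg, and \Ha{\sigma} for all $0<\sigma<\gamma+1/(2M)$.

For all $\gamma,M>0$ there is an example, with $A=\left]0,+\infty\right[$, in which even \Lo{\sigma} fails for $\sigma=\gamma+1/(2M)$.
\end{thm}
\begin{proof}
Fix $t\in A$ and put $R=\eta t^\delta$, $\omega(s)=\|E_{1/t}F_s\|$. We claim that
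\begin{equation}\label{eq:gain}
\int_0^rs^{-2\gamma}\omega(s)^2\,\frac{ds}{s}\le MK^2R^{-2\gamma}(r/R)^{1/M}\qquad\text{for $R_0<r\le R$.}
\end{equation}
If $\Phi(R)=0$, then $F_R=0$ and there is nothing to prove. Otherwise $\omega(s)^2\le K^2\Phi(s)/\Phi(R)$ for $s\le R$, by \eqref{eq:couple}. Let $I(r)$ be the left-hand side of \eqref{eq:m3}. It is locally absolutely continuous and $I(r)\le MrI'(r)$ a.e.\ on $\left]R_0,R\right]$, so $r^{-1/M}I(r)$ is nondecreasing there. Thus $I(r)\le(r/R)^{1/M}MR^{-2\gamma}\Phi(R)$, and \eqref{eq:gain} follows.

For $0<r\le+\infty$, with $F_\infty=1$, Fubini's theorem gives
\[\|T^{-\gamma}F_rE_{1/t}g\|^2=2\gamma\int_0^\infty s^{-2\gamma}\|F_{\min\{s,r\}}E_{1/t}g\|^2\,\frac{ds}{s}.\]
By duality,
\[\|E_{1/t}F_rf\|^2\le2\gamma\|T^\gamma f\|^2\int_0^\infty s^{-2\gamma}\omega(\min\{s,r\})^2\,\frac{ds}{s}.\]
For $r=+\infty$, using \eqref{eq:gain} and $\omega\le1$, we obtain
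\begin{equation}\label{eq:sup}
R^{2\gamma}\|E_{1/t}f\|^2\le(1+2\gamma MK^2)\|T^\gamma f\|^2.
\end{equation}
For finite $r$, the last integral is $\lesssim\int_0^{2r}s^{-2\gamma}\omega(s)^2\,ds/s$, because $\omega$ is nondecreasing. Hence
\begin{equation}\label{eq:small}
R^{2\gamma}\|E_{1/t}F_rf\|^2\lesssim(r/R)^{1/M}\|T^\gamma f\|^2\qquad\text{for $R_0<r\le R/2$.}
\end{equation}

For the integers $j$ with $2^j>R_0$ let $f_j=(F_{2^j}-F_{2^{j-1}})f$, except that $f_j=F_{2^j}f$ for the least such $j$, if there is one. Then $f-\sum_jf_j\in\ker T$, which is annihilated by $E_{1/t}$ because of \eqref{eq:sup}. Moreover
\[R^\gamma\|E_{1/t}f_j\|\lesssim\min\{(2^j/R)^{1/(2M)},(R/2^j)^\gamma\}\,\|T^\gamma f_j\|.\]
Indeed, for $2^j\le R/2$ this is \eqref{eq:small}, and for $R/2<2^j<2R$ it is \eqref{eq:sup}. For $2^j\ge2R$ the index $j$ is not the least one, so $\|f_j\|\le2^{-(j-1)\gamma}\|T^\gamma f_j\|$.

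Put $a_j=\|T^\gamma T_0^{\sigma-\gamma}f_j\|\ge2^{(j-1)(\sigma-\gamma)}\|T^\gamma f_j\|$ and $\epsilon=\min\{\sigma,\gamma+1/(2M)-\sigma\}$. We have shown that
\[R^\sigma\|E_{1/t}f\|\lesssim\sum_jk_j(R)\,a_j,\qquad k_j(R)=\min\{2^j/R,R/2^j\}^\epsilon.\]
Since $\sum_jk_j(R)\lesssim1$, it follows that $R^{2\sigma}\|E_{1/t}f\|^2\lesssim\sum_jk_j(R)a_j^2$. Now $k_j\le1$, $\int_0^\infty k_j(R)\,dR/R=2/\epsilon$ and $\sum_ja_j^2=\|T^\gamma T_0^{\sigma-\gamma}f\|^2$, which proves \eqref{eq:square}.

If $A=\left]0,+\infty\right[$, then $T_0=T$ and the integral in \eqref{eq:square} equals $(2\sigma\delta)^{-1}\|L^{-\sigma\delta}f\|^2$. This is \Ha{\sigma} for $\sigma\ge\gamma$. The smaller exponents and \Lg{} follow from Theorem~\ref{thm:criterion} and Lemma~\ref{lem:basic}.

For the example, let $d=2\gamma+1/M$, $H=L^2(\R)$, $V=L^1(\R)$, $T=|x|^{1/d}$, $L=(-\Delta)^{1/(2d)}$ and $\delta=\eta=K=1$. The hypotheses hold with $\Phi(r)=2r^d$, since $\|E_{1/t}\|_{1\to\infty}=t^{-d}/\pi$. For $f(x)=x^{-1}\chi_{[1/n,1]}(x)$ we have $\|T^{d/2}f\|=\sqrt{\log n}$, while $|\widehat f(\xi)|\gtrsim\log n$ for $|\xi|<1$. So \Lo{d/2} fails.
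\end{proof}

We turn to the converse of \cite[Theorem~2.3]{Ma}. We say that $(L,T)$ \emph{admits cut-offs of order} $a>0$ if there are $C_0>0$ and self-adjoint operators $P_r$, $r>0$, such that
\begin{equation}\label{eq:cutoff}
F_r\le P_r\le F_{2r},\qquad\|L^aP_rf\|\le C_0\left(\|L^af\|+r^{-a}\|f\|\right)\quad\text{for all $f\in H$.}
\end{equation}
The first condition gives $\|P_r\|\le1$, $F_rP_r=F_r$ and $P_r=P_rF_{2r}=F_{2r}P_r$. Note that \eqref{eq:cutoff} by itself expresses no uncertainty: it holds whenever $L$ and $T$ commute.

\begin{thm}\label{thm:main}
Suppose that $(L,T)$ or $(T,L)$ admits cut-offs of order $a$. Then these conditions are equivalent:
\begin{itemize}
\item[(i)] \Gl{\alpha,\beta} holds for some $\alpha,\beta\in\left]0,a\right]$;
\item[(ii)] $\Omega(s)<1$ for some $s>0$;
\item[(iii)] \Lo{\gamma} holds for some $\gamma>0$;
\item[(iv)] \Ha{\gamma} holds for some $\gamma>0$;
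\item[(v)] \Lg{} holds;
\item[(vi)] \Gl{\alpha,\beta} holds for all $\alpha,\beta>0$.
\end{itemize}
Moreover, for $0<\gamma<a$, \Ha{\gamma} holds if and only if $\gamma<\gamma_*$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:criterion}, (iii) and (iv) both mean that $\gamma_*>0$. By Lemma~\ref{lem:basic}, (iv)$\Rightarrow$(v)$\Rightarrow$(vi)$\Rightarrow$(i). All the statements are symmetric in $L,T$, so we may assume \eqref{eq:cutoff}.

\emph{(i) implies (ii).} Let $R>0$ and $0<s\le1$, let $f=E_{1/R}f$ be a unit vector, and put $\epsilon=\|(1-F_{sR})f\|$, $g=P_Rf$. Since $F_{sR}g=F_{sR}f$ and $\|g\|\le1$, we have $\|g\|^2\ge1-\epsilon^2$ and $\|(1-F_{sR})g\|\le\epsilon$. From $g=F_{2R}g$, H\"older's inequality and \eqref{eq:cutoff} we get
\[\|T^\alpha g\|\le R^\alpha(s^\alpha+2^\alpha\epsilon),\qquad\|L^\beta g\|\le\|L^ag\|^{\beta/a}\le(2C_0)^{\beta/a}R^{-\beta}.\]
Applied to $g$, \Gl{\alpha,\beta} now gives
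\[\sqrt{1-\epsilon^2}\le C'(s^\alpha+2^\alpha\epsilon)^{\frac{\beta}{\alpha+\beta}},\]
with $C'$ independent of $s,R,f$. For a fixed small $s$, this bounds $\epsilon$ away from $0$ uniformly in $R,f$. Hence $\Omega(s)<1$.

\emph{(ii) implies $\gamma_*>0$.} Let $N\ge2$, to be chosen later. Given $r_0>0$ and a unit vector $f=E_{1/r_0}f$, put
\[r_n=N^{-n}r_0,\qquad f_n=P_{r_n}f,\qquad u_n=\|f_n\|,\qquad v_n=r_n^a\|L^af_n\|.\]
Then $u_0\le1$ and $v_0\le2C_0$. As $F_{r_n}f=F_{r_n}f_n$, we also have
\begin{equation}\label{eq:omegau}
\Omega(N^{-n})\le\sup_{r_0,f}u_n.
\end{equation}
For $n>m$ we have $2r_n\le r_m$, so $f_n=P_{r_n}f_m$. Therefore
\begin{equation}\label{eq:rec}
u_n\le\|F_{2r_n}f_m\|\quad(n>m),\qquad v_{n+1}\le C_0(u_n+N^{-a}v_n).
\end{equation}

Let $\theta=\Omega(s)<1$. Splitting $f_n$ by means of $E_\lambda$ with $\lambda=s/(2r_{n+1})$, we find
\[u_{n+1}\le\|F_{2r_{n+1}}E_\lambda f_n\|+\|(1-E_\lambda)f_n\|\le\theta u_n+(2/s)^aN^{-a}v_n.\]
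Put $c=(1-\theta)/(2C_0)$ and $\theta'=(1+\theta)/2<1$. Then
\[u_{n+1}+cv_{n+1}\le\theta'u_n+\left((2/s)^a+cC_0\right)N^{-a}v_n\le\theta'(u_n+cv_n)\]
if $N$ is large enough, depending only on $\theta,s,a,C_0$. Since $u_0+cv_0\le2$, \eqref{eq:omegau} gives $\Omega(N^{-n})\le2(\theta')^n$. By monotonicity of $\Omega$, $\gamma_*\ge\log(1/\theta')/\log N>0$.

\emph{If $\gamma<a$, then \Ha{\gamma} implies $\gamma<\gamma_*$.} We keep the notation, but now choose $N\ge2$ with $C_0N^{\gamma-a}\le1/2$. Put $x_n=N^{n\gamma}u_n$ and $y_n=N^{n\gamma}v_n$. Summing a geometric series gives $\sum_nr_n^{-2\gamma}\chi_{\left[0,2r_n\right[}(\tau)\lesssim\tau^{-2\gamma}$. So, by \eqref{eq:rec} and Lemma~\ref{lem:basic}(b),
\[\sum_{n>m}r_n^{-2\gamma}u_n^2\lesssim\|T^{-\gamma}f_m\|^2\lesssim\|L^\gamma f_m\|^2\le r_m^{-2\gamma}(u_m^2+v_m^2).\]
Thus $\sum_{n\ge m}x_n^2\lesssim x_m^2+y_m^2$. By \eqref{eq:rec} again, $y_{n+1}\le y_n/2+C_0N^\gamma x_n$; iterating and using Young's inequality, we get $\sum_{n\ge m}y_n^2\lesssim y_m^2+\sum_{n\ge m}x_n^2$. The sums $S_m=\sum_{n\ge m}(x_n^2+y_n^2)$ are therefore finite, and
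\[S_m\le C_1(x_m^2+y_m^2)=C_1(S_m-S_{m+1})\]
with $C_1>1$ independent of $m,r_0,f$. Hence $S_m\le(1-1/C_1)^mC_1(1+4C_0^2)$. By \eqref{eq:omegau}, $\Omega(N^{-n})\lesssim N^{-n\gamma}(1-1/C_1)^{n/2}$, so $\gamma_*>\gamma$. The converse is contained in Theorem~\ref{thm:criterion}.
\end{proof}

The final step, where a tail sum controlled by its first term is shown to decay geometrically, is the device behind Widman's hole-filling and Datko's stability theorem.

\begin{rem}
Theorem~\ref{thm:main} is false without cut-offs. On $H=\bigoplus_{n\ge2}\mathbb{C}^2$, let $T$ be $\mathrm{diag}(1/n,n)$ on the $n$th summand, and let $L$ be its conjugate by the rotation of angle $\pi/4$. If $\lambda r\le1$ and $E_\lambda F_r\ne0$ on the $n$th summand, then $1/n<\lambda,r<n$, so the norm there is $1/\sqrt2$. Thus $\Omega=1/\sqrt2$ on $\left]0,1\right]$: all the global inequalities hold, and none of the local ones does. Testing on the eigenvectors of $T$ with eigenvalue $1/n$ shows that \Lg{} fails too.
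\end{rem}

\subsection{The hypothesis on the cut-offs}

In geometric situations, cut-offs of all orders come from the wave equation.

\begin{prp}\label{prp:speed}
Suppose that
\begin{equation}\label{eq:speed}
(1-F_{r+|t|})\cos(tL)F_r=0\qquad\text{for all $r>0$, $t\in\R$.}
\end{equation}
Then $(T,L)$ admits cut-offs of every order. Consequently, any one global inequality implies $\gamma_*>0$, and \Ha{\gamma} holds exactly for $\gamma\in\left]0,\gamma_*\right[$.
\end{prp}
\begin{proof}
By \eqref{eq:speed}, $\|(1-F_{r+|t|})\cos(tL)f\|\le\|(1-F_r)f\|$. Squaring and integrating against $2ar^{2a-1}\,dr$ gives $\|(T-|t|)_+^a\cos(tL)f\|\le\|T^af\|$, whence
\[\|T^a\cos(tL)f\|\le2^a\left(\|T^af\|+|t|^a\|f\|\right).\]
Take an even $\phi\in C_c^\infty(\left]-2,2\right[)$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$, and put
\[P_\lambda=\phi(L/\lambda)=\frac1{2\pi}\int_\R\widehat\phi(t)\cos(tL/\lambda)\,dt.\]
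Then $E_\lambda\le P_\lambda\le E_{2\lambda}$. Since $\widehat\phi$ decreases rapidly, $\|T^aP_\lambda f\|\lesssim\|T^af\|+\lambda^{-a}\|f\|$.
\end{proof}

Let $\cL$ be the positive Laplacian of a complete Riemannian manifold, or a left-invariant sublaplacian on a Lie group, and suppose $\cL\ge b$. Solutions of $\partial_t^2u+(\cL-b)u=0$ propagate with speed at most $1$, whatever the constant $b$ (see e.g.\ \cite[\S3]{CS}). So \eqref{eq:speed} holds when $L=(\cL-b)^{1/2}$ and $T$ is multiplication by a nonnegative $1$-Lipschitz function.

\section{Applications}

From now on we identify a weight with the corresponding multiplication operator.

\subsection{Uncertainty inequalities on Riemannian manifolds}\label{sub:manifolds}

Let $X$ be a complete Riemannian manifold with $-\Delta\ge b$. Let $\rho\ge0$ be $1$-Lipschitz, for instance the distance from a point or a closed set. We take $T=\rho$ and $L=(-\Delta-b)^{1/2}$, so that $\|Lf\|^2=\|\nabla f\|^2-b\|f\|^2$. Clearly \Gl{1,1} implies that, for some $c>0$,
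\begin{equation}\label{eq:dirichlet}
\|\nabla f\|^2\ge\left(b+\frac{c}{r^2}\right)\|f\|^2\qquad\text{for all $r>0$, $f\in C_c^\infty(\{\rho<r\})$.}
\end{equation}

Conversely, assume \eqref{eq:dirichlet}. Let $\psi_1,\psi_2$ be the cosine and the sine of $\frac\pi2\min\{(\rho/r-1)_+,1\}$. The IMS localization formula gives
\[\|L\psi_1f\|^2+\|L\psi_2f\|^2=\|Lf\|^2+\int_X(|\nabla\psi_1|^2+|\nabla\psi_2|^2)|f|^2.\]
As $\psi_1f$ is supported in $\{\rho\le2r\}$, it follows that
\[\frac{c}{9r^2}\|F_rf\|^2\le\|Lf\|^2+\frac{\pi^2}{4r^2}\|(1-F_r)f\|^2,\]
first for $f\in C_c^\infty(X)$ and then for $f\in D(L)$. Hence $\|f\|^2\lesssim r^2\|Lf\|^2+r^{-2}\|\rho f\|^2$ for all $r>0$, which is \Gl{1,1}. Theorem~\ref{thm:main} and Proposition~\ref{prp:speed} now give:

\begin{cor}
On any complete Riemannian manifold, \eqref{eq:dirichlet} is equivalent to each single \Gl{\alpha,\beta}, to \Lg, and to the validity of
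\[\|\rho^{-\gamma}f\|\le C_\gamma\|(-\Delta-b)^{\gamma/2}f\|\qquad\text{for all $f\in L^2(X)$}\]
for some $\gamma>0$. The set of such $\gamma$ is the open interval $\left]0,\gamma_*\right[$.
\end{cor}

\subsection{Uncertainty inequalities on graphs}\label{sub:graphs}

On a connected graph of bounded degree, with counting measure $m$, let $\cL f(x)=\sum_{y\sim x}(f(x)-f(y))$. Suppose $\cL\ge b$, and put $L=(\cL-b)^{1/2}$, $T=\rho=1+d(x_0,\cdot)$. With $\psi_1,\psi_2$ as in \S\ref{sub:manifolds}, the last term of the localization formula becomes
\[\sum_{\text{edges }xy}\ \sum_{i=1}^2(\psi_i(x)-\psi_i(y))^2\operatorname{Re}\big(f(x)\overline{f(y)}\big)\lesssim r^{-2}\|f\|^2.\]
So $P_r=\psi_1$ satisfies \eqref{eq:cutoff} with $a=1$, and Theorem~\ref{thm:main} applies.

For Cayley graphs and $b=0$ we can compute $\gamma_*$. Let $G$ be an infinite group with a finite symmetric generating set $S$, edges $x\sim xs$ for $s\in S$, and word length $|x|$. Put $B_r=\{|x|<r\}$. Telescoping along a word gives
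\begin{equation}\label{eq:transl}
\|f(\cdot\,x)-f\|\le2|x|\,\|Lf\|.
\end{equation}
The next estimate is due to Lyons and Oveis Gharan \cite{LO}, and to Judge and Lyons \cite{JL} in the Riemannian case. We recall a proof which also covers sublaplacians.

\begin{lem}\label{lem:spectral}
$\|E_\lambda\|_{2\to\infty}^2\le4/m(B_{1/(2\lambda)})$.
\end{lem}
\begin{proof}
Let $k=E_\lambda k$ represent the bounded functional $f\mapsto E_\lambda f(e)$. The projection $E_\lambda$ commutes with left translations and complex conjugation. So $k$ is real, $k(x)=\langle k,k(x\,\cdot)\rangle=k(x^{-1})$, and $k(e)=\|k\|^2=\|E_\lambda\|^2_{2\to\infty}$. Inversion preserves $m$, so \eqref{eq:transl} gives
\[2k(e)-2k(x)=\|k(x^{-1}\cdot)-k\|^2=\|k(\cdot\,x)-k\|^2\le4|x|^2\lambda^2k(e).\]
Thus $k\ge k(e)/2$ on $B_{1/(2\lambda)}$, and $k(e)=\|k\|^2\ge k(e)^2m(B_{1/(2\lambda)})/4$.
\end{proof}

If $G$ has polynomial growth, then $m(B_r)\asymp r^{d_\infty}$ for $r\ge1$ and some integer $d_\infty\ge1$, by the theorems of Gromov and Bass-Guivarc'h. Otherwise put $d_\infty=+\infty$. In the latter case $m(B_{2r})/m(B_r)\to+\infty$. Indeed, by \cite[\S11]{BGT}, for every $K$ there is $n_0$ such that $G$ is virtually nilpotent if $|(S\cup\{e\})^{2n}|\le K|(S\cup\{e\})^n|$ for a single $n\ge n_0$.

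The set $\{\rho<r\}$ is contained in $B_r$ and is empty for $r\le1$. So in both cases, for every finite $d\le d_\infty$,
\begin{equation}\label{eq:reverse}
m(\{\rho<r\})\lesssim(r/R)^d\,m(B_R)\qquad\text{for $0<r\le R$.}
\end{equation}
Following \cite{DT}, let now $T=w$ be any nonnegative weight with
\begin{equation}\label{eq:weight}
m(\{w<r\})\le m(\{\rho<r\})\qquad\text{for all $r>0$.}
\end{equation}
Since $\|F_rE_\lambda\|^2\le m(\{w<r\})\|E_\lambda\|_{2\to\infty}^2$, Lemma~\ref{lem:spectral} and \eqref{eq:reverse} yield $\Omega(s)\lesssim s^{d/2}$. By Theorem~\ref{thm:criterion}, \Ha{\gamma} holds for $2\gamma<d_\infty$.

If $d_\infty$ is finite and $f\ge0$ is nonzero with compact support, then $\langle f,e^{-t\cL}f\rangle\gtrsim t^{-d_\infty/2}$ for $t$ large, by the lower bounds for the heat kernel (see \cite{VSC}). So
\[\|L^{-\gamma}f\|^2=\frac1{\Gamma(\gamma)}\int_0^\infty t^{\gamma-1}\langle f,e^{-t\cL}f\rangle\,dt\]
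is infinite for $2\gamma\ge d_\infty$, and \Ha{\gamma} fails for $T=\rho$. We have proved:

\begin{cor}\label{cor:cayley}
On the Cayley graph of an infinite finitely generated group,
\[\|\rho^{-\gamma}f\|\le C_\gamma\|\cL^{\gamma/2}f\|\qquad\text{for all $f\in\ell^2(G)$}\]
holds for a given $\gamma>0$ if and only if $2\gamma<d_\infty$. In that case $\rho$ may be replaced by any $w$ satisfying \eqref{eq:weight}. In particular, groups of intermediate or exponential growth satisfy Hardy inequalities of all orders.
\end{cor}

\subsection{Unimodular Lie groups and sublaplacians}

Let $G$ be a noncompact connected Lie group with right Haar measure $m$. Let $\nabla=(X_1,\dots,X_p)$ be left-invariant vector fields generating its Lie algebra, and $\cL=-\sum X_i^2$. Denote by $d(x,y)=|x^{-1}y|$ the Carnot-Carath\'eodory distance, and put $\rho(x)=|x|$, $B_r=\{\rho<r\}$.

We use the following facts from \cite{VSC,Gu}. There is an integer $d_0\ge1$ with $m(B_r)\asymp r^{d_0}$ for $r\le1$, and the kernel of $e^{-t\cL}$ is $O(t^{-d_0/2})$ for $t\le2$ on compact sets. For $r\ge1$ there are two possibilities. Either $m(B_r)\asymp r^{d_\infty}$ for an integer $d_\infty\ge1$, and then $G$ is unimodular and $0$ is in the spectrum of $\cL$. Or $e^{c_1r}\lesssim m(B_r)\lesssim e^{c_2r}$ with $c_1,c_2>0$, and then we put $d_\infty=+\infty$.

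These estimates give \eqref{eq:reverse} with $d=\min\{d_0,d_\infty\}$. In the exponential case, note that $m(B_r)/m(B_R)\lesssim e^{-c_1R/2}$ when $r\ge1$ and $R\ge2c_2r/c_1$. Moreover, \eqref{eq:transl} holds for $L=\cL^{1/2}$, by integration along horizontal curves.

If $G$ is unimodular, then $e^{-\cL}$, and hence $E_\lambda$, maps $L^2$ into the bounded continuous functions. The proofs of Lemma~\ref{lem:spectral} and Corollary~\ref{cor:cayley} therefore apply unchanged. Since $\rho^{-2\gamma}$ is not locally integrable when $2\gamma\ge d_0$, we obtain:

\begin{cor}\label{cor:unimodular}
On a noncompact connected unimodular Lie group,
\[\|\rho^{-\gamma}f\|\le C_\gamma\|\cL^{\gamma/2}f\|\qquad\text{for all $f\in L^2(G)$}\]
holds for a given $\gamma>0$ if and only if $2\gamma<\min\{d_0,d_\infty\}$. In that case $\rho$ may be replaced by any $w$ satisfying \eqref{eq:weight}.
\end{cor}

\subsection{Shifted sublaplacians on arbitrary Lie groups}

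We now drop unimodularity and take $L=(\cL-b)^{1/2}$, where $b$ is the bottom of the spectrum of $\cL$. Only groups of exponential growth remain to be treated. Here volume estimates are not enough, since $\|E_\lambda\|_{2\to\infty}$ may decay only polynomially as $\lambda\to0$, even in the unimodular case.

We pass instead to a cocompact solvable subgroup, in the spirit of Herz's majorization principle and of \cite{Va}. On this subgroup we use a multiscale version of the translation argument of \cite{CSC}.

\begin{prp}\label{prp:infinity}
If $G$ has exponential growth, then
\[\|(1+\rho)^{-1}f\|^2\lesssim\|\nabla f\|^2-b\|f\|^2\qquad\text{for all $f\in C_c^\infty(G)$.}\]
\end{prp}
\begin{proof}
\emph{Step 1: a ground state.} Take an Iwasawa decomposition of the adjoint group of $G/\mathrm{Rad}\,G$, and let $Q$ be the preimage in $G$ of its solvable factor $AN$. Then $Q$ is closed and solvable, and $Q\backslash G$ is compact. Let $dq$ be a right Haar measure on $Q$.

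Let $\pi$ be the unitary representation of $G$ induced by the trivial representation of $Q$ (see \cite[Appendices E--G]{BHV}). It acts by right translations on functions satisfying $\phi(qx)=\chi(q)\phi(x)$. Here $\chi$ is the positive character of $Q$ for which $|\phi|^2\,dm$ disintegrates as
\begin{equation}\label{eq:disint}
\int_Gw\,|\phi|^2\,dm=\int_{Q\backslash G}\int_Qw(qx)\,dq\,d\tau_\phi(Qx)\qquad(w\ge0)
\end{equation}
for a measure $\tau_\phi$ on $Q\backslash G$. The squared norm of $\phi$ is the total mass of $\tau_\phi$.

Write $e^{-t\cL}f(x)=\int f(xy)\,p_t(dy)$, where the $p_t$ are symmetric, absolutely continuous probability measures. As $Q$ is amenable, $\pi$ is weakly contained in the regular representation. So $\|\pi(p_1)\|=e^{-b'}$ for some $b'\ge b$. The operator $\pi(p_1)$ is compact, being a norm limit of operators with continuous kernels on $Q\backslash G$. It is also positive and positivity preserving, so it has an eigenfunction $h\ge0$ with eigenvalue $e^{-b'}$.

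Since $\pi(p_t)$ is the semigroup generated by $-\cL$ in the representation $\pi$, we have $\cL h=b'h$ on $G$. By H\"ormander's theorem and Bony's maximum principle, $h$ is smooth and strictly positive. Writing $f=hu$ and integrating by parts, we get
\begin{equation}\label{eq:ground}
\int_G|\nabla u|^2h^2\,dm=\|\nabla f\|^2-b'\|f\|^2\le\|\nabla f\|^2-b\|f\|^2.
\end{equation}

\emph{Step 2: transfer to $Q$.} Fix $D$ with $QB_D=G$. For every fixed $D'\ge D$,
\begin{equation}\label{eq:transfer}
\int_Q\int_{B_{D'}}w(qx)\,dm(x)\,dq\asymp\int_Gw\,h^2\,dm\qquad(w\ge0).
\end{equation}
To see this, apply \eqref{eq:disint} with $\phi=h$ to the function $\chi_{B_{D'}}(x)\int_Qw(qx)\,dq$. Then use that $h\asymp1$ on $B_{D'}$, and that $\int_Q\chi_{B_{D'}}(qx)\,dq$ is bounded, positive and lower semicontinuous on the compact space $Q\backslash G$.

For $q\in Q$ put
\[U(q)=\|u(q\,\cdot)\|_{L^2(B_D)},\qquad W(q)=\|\,|\nabla u|(q\,\cdot)\|_{L^2(B_{9D+3})}.\]
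By \eqref{eq:ground} and \eqref{eq:transfer}, it is enough to prove that
\begin{equation}\label{eq:goal}
\int_Q(1+|q|)^{-2}U(q)^2\,dq\lesssim\int_QW(q)^2\,dq.
\end{equation}
Integration along geodesics gives the local Poincar\'e inequality
\[\inf_{c\in\mathbb{C}}\|v-c\|_{L^2(B_R)}\le C_R\|\nabla v\|_{L^2(B_{3R})}.\]
We apply it to $v=u(q\,\cdot)$ with $R=3D+1$. As the modular function is locally bounded, we obtain
\begin{equation}\label{eq:step}
|U(qs)-U(q)|\le\|v(s\,\cdot)-v\|_{L^2(B_D)}\lesssim W(q)\qquad\text{for $s\in Q$, $|s|\le2D+1$.}
\end{equation}

Let $Q_i=Q\cap B_{2^i}$ for $i\ge0$, and $Q_{-1}=\emptyset$. Take a maximal $1$-separated subset $Z$ of $Q$. The left Haar measures of $B_r$ in $G$ and of $Q\cap B_r$ in $Q$ are both comparable to the cardinality of $Z\cap B_r$, up to bounded changes of $r$. These balls are symmetric, so the same holds for right Haar measures. Thus the measures $|Q_i|$ satisfy
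\begin{equation}\label{eq:Qgrowth}
\exp(c_12^i)\lesssim|Q_i|\lesssim\exp(c_22^i).
\end{equation}

\emph{Step 3: a good translation at each scale.} Fix an integer $k\ge1$ with $c_12^{k-1}>2c_2$. Choose a maximal family of elements $g\in Q_{i+k-1}$ for which the sets $Q_ig$ are pairwise disjoint. By maximality the sets $Q_{i+1}g$ cover $Q_{i+k-1}$, so the family has at least $|Q_{i+k-1}|/|Q_{i+1}|$ members. By \eqref{eq:Qgrowth}, there is $i_0$ with $2^{i_0}\ge D$ such that this number exceeds $4^{k+1}$ for all $i\ge i_0$. The sets $Q_ig$ lie in $Q_{i+k}$. So, for each $i\ge i_0$, some $g\in Q_{i+k-1}$ satisfies
\begin{equation}\label{eq:pigeon}
\|U(\cdot\,g)\|_{L^2(Q_i)}\le2^{-k-1}\|U\|_{L^2(Q_{i+k})}.
\end{equation}

Let $n=\lceil|g|\rceil\le2^{i+k}$, and fix a minimizing geodesic from $e$ to $g$. Put $g_0=e$ and $g_n=g$. For $0<j<n$, choose $g_j\in Q$ within distance $D$ of the point of the geodesic at distance $j$ from $e$. By \eqref{eq:step},
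\begin{equation}\label{eq:chain}
U(q)\le U(qg)+C\sum_{j<n}W(qg_j),
\end{equation}
and $qg_j\in Q_{i+k+1}$ whenever $q\in Q_i$.

Put $W_l=W\chi_{Q_l\setminus Q_{l-1}}$. For $j,j'<n$ we have $d(qg_j,qg_{j'})\ge|j-j'|-2D$. So, for each $q$, only $O(2^l)$ of the points $qg_j$ lie in $Q_l$. By the Cauchy-Schwarz inequality and the right invariance of $dq$,
\begin{equation}\label{eq:overlap}
\Big\|\sum_{j<n}W_l(\cdot\,g_j)\Big\|_{L^2(Q)}^2\lesssim2^ln\,\|W_l\|_{L^2(Q)}^2.
\end{equation}

\emph{Step 4: summation.} Put $z_i=2^{-i}\|U\|_{L^2(Q_i)}$. This sequence is square summable, because $U\in L^2(Q)$. From \eqref{eq:pigeon}, \eqref{eq:chain} and \eqref{eq:overlap},
\[z_i\le\frac12z_{i+k}+C\sum_{l\le i+k+1}2^{(l-i)/2}\|W_l\|_{L^2(Q)}\qquad\text{for $i\ge i_0$.}\]
Take $\ell^2$ norms over $i\ge i_0$, absorb the first term and use Young's inequality. This gives $\sum_{i\ge i_0}z_i^2\lesssim\|W\|^2_{L^2(Q)}$. The left-hand side of \eqref{eq:goal} is $\lesssim\sum_{i\ge i_0}z_i^2$, and the proof is complete.
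\end{proof}

As $C_c^\infty(G)$ is a core for $L$, the pair $(L,1+\rho)$ satisfies \Ha{1}. By Proposition~\ref{prp:speed}, there is $\gamma_1\in\left]1,2\right]$ such that
\begin{equation}\label{eq:far}
\|(1+\rho)^{-\gamma}f\|\lesssim\|L^\gamma f\|\qquad\text{for $0<\gamma<\gamma_1$.}
\end{equation}
It remains to replace $1+\rho$ with $\rho$. Suppose in addition that $2\gamma<d_0$. We treat high and low frequencies separately.

The spectral projections of $1+L$ are $E_{\lambda-1}$ for $\lambda>1$, and $0$ otherwise. If $\lambda>1$ and $\lambda r\le1$, the local estimates for the volume and the heat kernel give, with the Hilbert-Schmidt norm,
\[\|F_rE_{\lambda-1}\|^2\lesssim\|\chi_{B_r}e^{-\cL/\lambda^2}\|_{\mathrm{HS}}^2\lesssim(\lambda r)^{d_0}.\]
By Theorem~\ref{thm:criterion} for the pair $(1+L,\rho)$, we have $\|\rho^{-\gamma}f\|\lesssim\|(1+L)^\gamma f\|$. This is $\lesssim\|L^\gamma f\|$ when $E_1f=0$.

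When $f=E_1f$, interior subelliptic estimates give, for some $J$,
\[\sup_{B_1}|f|\lesssim\sum_{j=0}^J\|(\cL-b)^jf\|_{L^2(B_2)}\lesssim\|(1+\rho)^{-\gamma}f\|+\|L^\gamma f\|,\]
where we used $\gamma\le2$. As $\rho^{-2\gamma}$ is integrable on $B_1$, \eqref{eq:far} yields $\|\rho^{-\gamma}f\|\lesssim\|L^\gamma f\|$ in this case too. Adding the two parts, we conclude:

\begin{cor}\label{cor:shifted}
If $G$ is a connected Lie group of exponential growth, there is $\gamma_1>1$ such that, for $0<\gamma<\min\{\gamma_1,d_0/2\}$ and $f\in L^2(G)$,
\[\|\rho^{-\gamma}f\|\le C_\gamma\|(\cL-b)^{\gamma/2}f\|.\]
\end{cor}

The argument does not determine the critical exponent when $d_0\ge3$. It does settle the classical case $\gamma=1$, since $\rho^{-2}$ is not locally integrable for $d_0\le2$. Together with Corollary~\ref{cor:unimodular} for groups of polynomial growth and Lemma~\ref{lem:basic}, it gives our last result.

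\begin{cor}\label{cor:all}
Let $G$ be any noncompact connected Lie group. The pair $((\cL-b)^{1/2},\rho)$ satisfies \Lg, and for all $\alpha,\beta>0$
\[\|f\|\le C_{\alpha,\beta}\|\rho^\alpha f\|^{\frac{\beta}{\alpha+\beta}}\|(\cL-b)^{\beta/2}f\|^{\frac{\alpha}{\alpha+\beta}}.\]
Moreover, the Poincar\'e-Hardy inequality
\[\int_G|\nabla f|^2\,dm\ge b\int_G|f|^2\,dm+c\int_G\frac{|f|^2}{\rho^2}\,dm\qquad\text{for all $f\in C_c^\infty(G)$}\]
holds with some $c>0$ if and only if $\min\{d_0,d_\infty\}\ge3$.
\end{cor}

\begin{rem}
The Laplace-Beltrami operator of a left-invariant metric is conjugate, through multiplication by a power of the modular function, to a constant minus the operator $\cL$ of an orthonormal frame. This conjugation commutes with $\rho$. Corollaries~\ref{cor:shifted} and~\ref{cor:all} therefore hold for all left-invariant Riemannian metrics. Symmetric spaces of non-compact type and Damek-Ricci spaces are particular cases, for which the explicit methods of \cite{BGG,FP,RR} give finer information on exponents or constants.
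\end{rem}

\end{document}
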